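\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\huge The genealogy determines selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a Fleming-Viot population with a general type space in which mutation, selection and population size may all vary in time. Only the genealogy of the present population is observed. No types are observed.

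The main result is a complete invariant. Two models have the same genealogy in law if and only if they have the same history of population size and the same joint law of relative fitness along lines of descent, at all past times. Thus demography never imitates selection exactly, and the genealogy determines the whole distribution of fitness effects of linked mutations.

For finitely many types and constant parameters we obtain more. The genealogy determines the mutation matrix and the fitness values, up to lumping and renaming types and adding a constant to the fitness. In equilibrium, if the fitness values are distinct, the order of the mergers suffices and no branch lengths are needed. In the finite Moran model with at most $d$ types, the genealogy of $2d^2+4d$ individuals suffices.
\end{abstract}

\tableofcontents

\section{Introduction}
Under neutrality the genealogy of a sample is Kingman's coalescent \cite{King82}, run on a clock that is set by the population size \cite{GT94}. Under selection there is no comparable description. A basic reason for studying genealogies in this case is that one wants to infer selection from them, since the selected types are usually unknown while the genealogy leaves its trace in neutral variation. In this article we determine exactly {\it what the law of the genealogy says about selection}.

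We consider a haploid population without recombination which evolves as follows.
\begin{enumerate}
\item {\bf (Mutation)} Types change along lines of descent according to a Markov jump process.
\item {\bf (Resampling)} Each pair of individuals is resampled at rate $1/\rho(t)$, where $\rho(t)$ is the relative population size at time $t$.
\item {\bf (Selection)} An individual of type $u$ has fitness $f_t(u)$ at time $t$.
\end{enumerate}

Genealogies of such populations have been described by the {\it ancestral selection graph} \cite{KN97}, the {\it tree-valued Fleming-Viot process} \cite{DGP12} and Seidel's {\it historical Moran model} \cite{Sei15}. Explicit results concern mostly two types. For weak selection, \cite{DGP12} and \cite{HP20} expand genealogical distances and tree lengths. For any selection strength, \cite[Section 3.4]{Sei15} finds that selection first enters the tail distribution function of the distance of two individuals in its third derivative at zero, through the variance of fitness. The preprint \cite{Gri18} compares this distance with the neutral one in the stochastic order. So selection changes the genealogy, but these results leave open how much of selection is recorded in it.

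There are good reasons to expect a loss of information. The distance of two individuals can be imitated by a suitable function $\rho$. Strong purifying selection resembles a variable population size for larger samples as well \cite{ND12}, and very different distributions of fitness effects can produce almost the same genealogies \cite{GWND14}. For birth-death trees with time-dependent rates, even exact identifiability fails \cite{LP20}.

The main result (Theorem \ref{ThmMain}) says that {\it nothing is lost}. The law of the present genealogy determines $\rho$ and the joint law of the relative fitness at arbitrary points of an arbitrary forest along which the mutation process runs. Conversely, these data determine the genealogy. No parametric form is assumed for $\rho$, for the fitness or for the mutation kernel, and the population need not be in equilibrium. There are three further results.
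\begin{itemize}
\item For finitely many types and constant mutation and selection, the genealogy determines the model up to the obvious equivalences (Theorem \ref{ThmFinite}).
\item In equilibrium and with distinct fitness values, the {\it ranked shape} of the genealogy already determines the model (Theorem \ref{ThmShape}). Under neutrality this shape does not depend on any parameter.
\item In the finite Moran model of \cite{Sei15}, a sample of explicit bounded size determines all parameters (Theorem \ref{ThmMoran}).
\end{itemize}

The closest result we know is due to Dragomir, Allman and Rhodes \cite{DAR23}. They prove identifiability, for generic constant parameters, of a finite-type pure-birth process from its unlabelled tree. There lineages are independent and never die. Here they compete, and almost all of them are lost before the present. Identifiability of $\rho$ under neutrality is studied in \cite{BS14}. The idea that rapid branching signals high fitness underlies the inference methods of \cite{DS14,NRS14}. Our proofs turn this idea into exact formulas, using the lookdown construction \cite{DK99} and the Girsanov transform \cite{Daw78,DGP12}.

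The key tool (Theorem \ref{ThmBurst}) is a limit theorem for genealogies that contain large {\it bursts} of branchings. Conditioned on such a genealogy, the type distribution of the whole population follows a prescribed path. The likelihood ratio with respect to Kingman's coalescent then evaluates the Girsanov density on this path.

Our results concern laws. We give no error bounds for estimators, and we do not treat recombination or frequency-dependent selection. Nor do we prove the stochastic ordering conjectured in \cite{Sei15}, although we obtain a version of it for large samples in every model (Proposition \ref{PropLarge}).

\bigskip
Section \ref{secModels} introduces the models and Section \ref{secResults} contains the results. The key tool is developed in Section \ref{secTool}. The remaining proofs are in Section \ref{secProofs}.

\section{Formulation of the models}\label{secModels}
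We first define a model and its fitness law, then its genealogy, and finally the finite Moran model. The present time is $0$, and $T>0$ is fixed. We write $\la\mu,\phi\ra=\int\phi\,d\mu$ and $\Var_\mu(\phi)=\la\mu,\phi^2\ra-\la\mu,\phi\ra^2$.

\subsection{Models and fitness laws}
A {\it model} $\M=(K,q,f,\rho,\Pi)$ on $[-T,0]$ consists of the following objects.
\begin{enumerate}
\item A Polish type space $K$ and a measurable mutation kernel $q_t(u,dv)$ with $q_t(u,K)\le B$ for some $B<\infty$. We put $Q_t\phi(u)=\int(\phi(v)-\phi(u))\,q_t(u,dv)$ and denote the transition kernels of this {\it mutation chain} by $P_{s,t}$.
\item A measurable fitness function $f_t(u)$ which is continuously differentiable in $t$.
\item A continuously differentiable function $\rho:[-T,0]\to(0,\infty)$.
\item The law $\Pi$ of a random initial type distribution $\mu_{-T}$.
\end{enumerate}
Let $(\xi_t)$ be the mutation chain with initial law $\EE\mu_{-T}$. We assume that
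\begin{equation}\label{eqMoments}
\sup_t\EE e^{cG_t(\xi_t)}<\infty\ \text{ for all }c>0,\qquad G_t(u):=|f_t(u)|+|\partial_tf_t(u)|+\int|f_t(v)|\,q_t(u,dv).
\end{equation}
This holds whenever $f$ and $\partial_tf$ are bounded.

A {\it forest} is a finite family of finite rooted trees drawn in $[-T,0]$, with roots at time $-T$, branch points in $(-T,0)$ and labelled leaves at time $0$. Multiple branch points are allowed. A {\it neutral typing} of a forest is obtained by drawing $\mu_{-T}$ from $\Pi$, giving the roots conditionally independent types with law $\mu_{-T}$, and running the mutation chain along the branches, independently after each branch point.

\begin{Definition}[Fitness law]
Put $\bar\mu_t:=\mu_{-T}P_{-T,t}$. If $z$ is a point of a forest at time $t$ and $U(z)$ is its type in a neutral typing, let
\begin{equation}
Y(z):=f_t(U(z))-\la\bar\mu_t,f_t\ra\qquad\textbf{(relative fitness)}.
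\end{equation}
The {\it fitness law} of $\M$ is the family of the laws of $(Y(z_1),\dots,Y(z_r))$, for all forests and all points $z_1,\dots,z_r$ with times in $(-T,0)$.
\end{Definition}

The fitness law involves neither $\rho$ nor any competition between individuals. It describes how fitness differences arise and how they are inherited.

\subsection{The genealogy}
We use the lookdown construction of \cite{DK99}. Individuals occupy the levels $1,2,\dots$ and have conditionally independent types with law $\mu_{-T}$ at time $-T$. For each pair $i<j$ there is an independent Poisson process of {\it arrows} with intensity $dt/\rho(t)$. At an arrow, an offspring of level $i$ is inserted at level $j$, and the individuals on levels $\ge j$ move up by one. Between arrows, types follow independent mutation chains. We call the resulting law $\PP_0$.

At each time $t$ the types are exchangeable, and their limiting empirical measure $\mu_t$ is the neutral Fleming-Viot process. Let $\G_n$ be the forest formed by the ancestral lines of the first $n$ levels at time $0$. It carries no types. Under $\PP_0$ it is Kingman's coalescent with pair rate $1/\rho(t)$.

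Put
\begin{equation}
g_t:=\rho(t)f_t,\qquad h_t:=\partial_tg_t+Q_tg_t .
\end{equation}
Then $M_t:=\la\mu_t,g_t\ra-\la\mu_{-T},g_{-T}\ra-\int_{-T}^t\la\mu_s,h_s\ra ds$ is a continuous square-integrable martingale with quadratic variation $\int_{-T}^t\Var_{\mu_s}(g_s)\rho(s)^{-1}ds$. For a path $\nu=(\nu_t)$ of probability measures on $K$ let $\Lambda(\nu):=\Lambda_1(\nu)-\Lambda_2(\nu)$, where
\begin{equation}
\Lambda_1(\nu):=\la\nu_0,g_0\ra-\la\nu_{-T},g_{-T}\ra-\int_{-T}^0\la\nu_t,h_t\ra\,dt,\qquad
\Lambda_2(\nu):=\frac12\int_{-T}^0\frac{\Var_{\nu_t}(g_t)}{\rho(t)}\,dt .
\end{equation}

\begin{Definition}[Genealogy under selection]\label{DefGen}
Let $\PP:=e^{\Lambda(\mu)}\,\PP_0$. The {\it genealogy} of $\M$ is the family of the laws of $\G_n$, $n\ge1$, under $\PP$.
\end{Definition}

Since $\Lambda_1(\mu)=M_0$, Lemma \ref{LemBalanced} below and Kazamaki's criterion \cite[Chapter VIII]{RY99} show that $\PP$ is a probability measure. By Girsanov's theorem, $\la\mu_t,\phi\ra$ has under $\PP$ the additional drift $\operatorname{Cov}_{\mu_t}(f_t,\phi)$, which is the effect of selection \cite{Daw78}. For finite $K$ and constant parameters, Definition \ref{DefGen} gives the genealogy of the tree-valued Fleming-Viot process with mutation and selection, that is, the large population limit of the Moran genealogies; see \cite[Theorems 2 and 3]{DGP12} and \cite{Guf18}.

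We call $\M$ {\it finite and homogeneous} if $K$ is finite, $Q$ and $f$ do not depend on time, and $Q$ is irreducible. Such a model is {\it in equilibrium} if $\rho\equiv1$ and $\Pi$ is the stationary law of $(\mu_t)$ under selection. The genealogies are then consistent in $T$ and extend to $(-\infty,0]$.

\subsection{The finite Moran model}\label{subMoran}
The model of \cite{Sei15} has $N$ sites, types $\{0,\dots,d-1\}$ with $d\ge2$, and fitness levels $0=\chi(0)<\dots<\chi(d-1)=1$. A type $u$ mutates to $v\ne u$ at rate $Bb(u,v)$, where $B>0$ and $b$ is irreducible. Let $S\in(0,N]$ and write
\begin{equation}
x_i:=\tfrac SN\,\chi(\text{type at site }i).
\end{equation}
Each unordered pair $\{i,j\}$ meets at rate $1$. At a meeting, an offspring of $i$ replaces $j$ with probability $\frac12(1+x_i-x_j)$, and otherwise an offspring of $j$ replaces $i$. We consider the equilibrium \cite[Section 3.3]{Sei15}. There types and genealogical distances are jointly exchangeable, and every type configuration has positive probability.

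\section{Formulation of the results}\label{secResults}
Subsection \ref{subMain} contains the main result. Subsections \ref{subFinite} and \ref{subSample} treat finitely many types and finite samples. Applications follow in Subsection \ref{subAppl}.

\subsection{A complete invariant}\label{subMain}
\begin{Theorem}[The genealogy determines demography and selection]\label{ThmMain}
For two models $\M$ and $\M'$ on $[-T,0]$, possibly with different type spaces, the following are equivalent.
\begin{enumerate}[a)]
\item $\M$ and $\M'$ have the same genealogy.
\item $\rho=\rho'$, and $\M$ and $\M'$ have the same fitness law.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The theorem cannot be turned into a statement about a single tree. By (\ref{eqEquiv}) below, the law of $\G_n$ has a density with respect to Kingman's coalescent that is bounded above and below uniformly in $n$. So even the genealogy of the entire population does not permit a consistent test for selection.
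\end{Remark}

\subsection{Finitely many types}\label{subFinite}
A finite and homogeneous model is {\it reduced} if $\mathbb R^K$ is the only algebra of functions on $K$ that contains $1$ and $f$ and is invariant under $Q$. This means that the mutation chain cannot be lumped along a nontrivial partition on whose blocks $f$ is constant. If $f$ is injective, the model is reduced. By Theorem \ref{ThmMain}, lumping does not change the genealogy, so every finite and homogeneous model may be replaced by a reduced one.

Two such models are {\it isomorphic} if $\rho=\rho'$ and a bijection $K\to K'$ carries $Q$ to $Q'$, $\Pi$ to $\Pi'$, and $f$ to $f'$ plus a constant.

\begin{Theorem}[Identification of the parameters]\label{ThmFinite}
Two reduced models have the same genealogy if and only if they are isomorphic.
\end{Theorem}

Here the number of types, the initial law and the demography are all unknown. In equilibrium we can also discard the branch lengths. The {\it ranked shape} of $\G_n$ is the sequence of partitions of $\{1,\dots,n\}$ through which it passes, without the times.

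\begin{Theorem}[Identification from the ranked shape]\label{ThmShape}
Let $\M$ and $\M'$ be finite, homogeneous and in equilibrium, with injective $f$ and $f'$. If their ranked shapes have the same law for every $n$, then $\M$ and $\M'$ are isomorphic.
\end{Theorem}

\subsection{Finite populations and finite samples}\label{subSample}
\begin{Theorem}[Identification in the Moran model]\label{ThmMoran}
Let $n=2d^2+4d\le N$. Consider two Moran models of size $N$ in equilibrium, each with at most $d$ types. If the genealogical distances of $n$ individuals have the same joint law in both, then the number of types, the values $S\chi(u)$ and the rates $Bb(u,v)$, $u\neq v$, coincide.
\end{Theorem}

\subsection{Applications}\label{subAppl}
\begin{Corollary}[Demography cannot imitate selection]\label{CorNeutral}
A model has the genealogy of a neutral model, with some history of population size, if and only if $\Var_{\bar\mu_t}(f_t)=0$ almost surely for every $t\in(-T,0)$.
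\end{Corollary}

In the {\it infinite-sites model} we have $K=\mathbb R$ and $f_t(u)=u$, and mutations of effect $a$ occur at rate $\eta(da)$. Here $\eta$ is a finite measure on $\mathbb R\setminus\{0\}$, called the distribution of fitness effects. We assume that $\eta$ and $\EE\mu_{-T}$ have all exponential moments, so that (\ref{eqMoments}) holds. This class contains Muller's ratchet and models of rapid adaptation.

\begin{Corollary}[Distribution of fitness effects]\label{CorDFE}
If two infinite-sites models have the same genealogy, then $\eta=\eta'$ and $\rho=\rho'$, whatever their initial laws.
\end{Corollary}

Finally, in every model selection makes it less likely that a large sample has no merger.

\begin{Proposition}[Large samples]\label{PropLarge}
Let $D_n$ be the event that $\G_n$ has no branch point. Then
\begin{equation}
\lim_{n\to\infty}\frac{\PP(D_n)}{\PP_0(D_n)}=\EE\exp\Big(-\frac12\int_{-T}^0\rho(t)\Var_{\bar\mu_t}(f_t)\,dt\Big)\le1 .
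\end{equation}
\end{Proposition}

\section{The key tool: Genealogies with bursts}\label{secTool}
We first establish uniform bounds and then prove the limit theorem. Constants $C$ may depend on the model.

\subsection{Uniform bounds}
A random path $\nu$ of probability measures is {\it balanced} if $\EE\nu_t$ is the law of $\xi_t$ for every $t$.

\begin{Lemma}\label{LemBalanced}
Uniformly over all balanced paths $\nu$,
\begin{equation}\label{eqUI}
\EE e^{2|\Lambda_1(\nu)|}\le C,\qquad \EE\Lambda_2(\nu)\le C,
\end{equation}
and all moments of $\la\nu_t,|g_t|\ra$, $\la\nu_t,g_t^2\ra$ and $\la\nu_t,|h_t|\ra$ are bounded uniformly in $t$. Moreover, for every event $A$ that depends only on the arrows,
\begin{equation}\label{eqEquiv}
C^{-1}\,\PP_0(A)\le\PP(A)\le C\,\PP_0(A).
\end{equation}
\end{Lemma}
\begin{proof}
We have $|g_t|+|h_t|\le CG_t$. Hence $2|\Lambda_1(\nu)|\le C\int\la\nu_t,G_t\ra\,w(dt)$, where $w$ is the average of $\delta_{-T}$, $\delta_0$ and the uniform law on $[-T,0]$. Jensen's inequality and (\ref{eqMoments}) give the first bound. The moment bounds and the second bound follow in the same way.

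Given the arrows, the type on any level at time $t$ has the law of $\xi_t$. So $\mu$ is balanced under $\PP_0(\cdot\mid A)$. Now $\PP(A)/\PP_0(A)=\EE_0[e^{\Lambda(\mu)}\mid A]$. This is bounded above by (\ref{eqUI}), and below by $\exp\EE_0[\Lambda(\mu)\mid A]\ge e^{-C}$.
\end{proof}

Since $\Lambda\le\Lambda_1$, the variables $e^{\Lambda(\nu)}$ with $\nu$ balanced are uniformly integrable.

We shall also use the following property of the lookdown construction. If $\G_n$ has $k$ lines at time $t$, they occupy the levels $1,\dots,k$, and $\G_n$ is determined by the arrows among the levels it occupies. Given $\G_n$, the other arrows are still Poisson. Hence:
\begin{quote}
$(\ast)$ Given $\G_n$, trace two individuals on levels above $k$ backwards from time $t$. Each of them merges with each line of $\G_n$ at rate $1/\rho$, and they merge with each other at rate $1/\rho$. These rates do not depend on which two levels were chosen.
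\end{quote}

\subsection{The limit theorem}
A {\it design} consists of a forest $F$, called the skeleton, times $-T=t_0<t_1<\dots<t_J<t_{J+1}=0$, and probability vectors $a^1,\dots,a^J$ on the leaves of $F$. We allow $J=0$ and empty $F$. Take a neutral typing of $F$, and let $U_{ij}$ be the type at time $t_j$ on the line of leaf $i$. The {\it path of the design} is
\begin{equation}\label{eqPath}
\nu_t:=\begin{cases}\bar\mu_t,&t_0\le t<t_1,\\[2pt] \sum_ia^j_i\,P_{t_j,t}(U_{ij},\cdot),&t_j\le t<t_{j+1},\ 1\le j\le J,\end{cases}
\end{equation}
where the last interval includes $t=0$. This path is balanced.

For $m\ge1$ we enlarge $F$ as follows. We add $m$ new roots, each with an unbranched line. For each $j\ge1$ and each leaf $i$ we add $\lfloor a^j_im^{j+1}\rfloor$ unbranched lines that leave the line of $i$ at time $t_j$ {\bf (burst $j$)}. We label the $n_m$ leaves and resolve all multiple branch points into binary ones, in such a way that each line of a burst still leaves the skeleton directly. Let $A_m$ be the event that $\G_{n_m}$ has this shape and that each of its branching times is within $1/m$ of the original one. Then $\PP_0(A_m)>0$, and $A_m$ does not depend on the model.

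\begin{Theorem}[Likelihood of bursts]\label{ThmBurst}
For every model and every design,
\begin{equation}
\lim_{m\to\infty}\frac{\PP(A_m)}{\PP_0(A_m)}=\EE\,e^{\Lambda(\nu)} .
\end{equation}
\end{Theorem}
\begin{proof}
We work under $\PP_0(\cdot\mid A_m)$, so that the ratio is the expectation of $e^{\Lambda(\mu)}$. Define $\nu^m$ by (\ref{eqPath}), using the types found at the times $t_j$ on the ancestral lines of the skeleton leaves. Both $\mu$ and $\nu^m$ are balanced.

With probability $1-O(1/m)$ there is no mutation on the skeleton within time $1/m$ of one of its branching times or of one of the $t_j$. Therefore the law of $\nu^m$ tends to that of $\nu$ in total variation. By uniform integrability it suffices to show that $\Lambda(\mu)-\Lambda(\nu^m)\to0$ in probability.

Fix $t\in(t_j,t_{j+1})$, or $j=J$ and $t=0$. Let $X,X'$ be the types at time $t$ on two levels above those of $\G_{n_m}$. Suppose first that $j\ge1$. During $[t-m^{-1/2},t]$ the forest has $(1+o(1))m^{j+1}$ lines. A fraction $a_i^j+o(1)$ of them are lines of burst $j$ attached to leaf $i$. By $(\ast)$, with probability tending to one the two individuals merge during this interval with two different lines of burst $j$. The leaves to which these lines are attached are asymptotically independent with law $a^j$.

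Condition on these two lines, on $\mu_{-T}$ and on the types along the skeleton. Then $X$ and $X'$ arise by running two independent mutation chains from the points where the lines leave the skeleton. The times of these points are within $1/m$ of $t_j$, and moving them to $t_j$ has an effect only with probability $O(1/m)$. So, up to an error $o(1)$ in total variation, $X$ and $X'$ are conditionally independent with law $\nu_t^m$, given $\nu^m_t$. For $j=0$ the same conclusion holds, with the $m$ new roots in place of a burst.

Consequently, for bounded measurable $\phi$,
\[
\EE\big[(\phi(X)-\la\nu^m_t,\phi\ra)(\phi(X')-\la\nu^m_t,\phi\ra)\big]\longrightarrow0 .
\]
By $(\ast)$, the left side does not depend on the choice of the two levels. Averaging over pairs of levels shows that it equals $\EE\la\mu_t-\nu^m_t,\phi\ra^2$.

As both paths are balanced, truncation extends this to $\la\mu_t-\nu_t^m,\phi\ra\to0$ in $L^1$ for $\phi=g_t$, $g_t^2$ and $h_t$. The moment bounds of Lemma \ref{LemBalanced} then give $\Var_{\mu_t}(g_t)-\Var_{\nu^m_t}(g_t)\to0$ in $L^1$, and they justify dominated convergence in $t$. Since $\mu_{-T}=\nu^m_{-T}$, we conclude that $\Lambda(\mu)-\Lambda(\nu^m)\to0$ in $L^1$.
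\end{proof}

\section{Proofs}\label{secProofs}
We prove Theorem \ref{ThmMain} and its applications first, and then Theorems \ref{ThmFinite}, \ref{ThmShape} and \ref{ThmMoran}. We repeatedly use Dynkin's formula in the form
\begin{equation}\label{eqDynkin}
\la\lambda P_{s,t},g_t\ra=\la\lambda,g_s\ra+\int_s^t\la\lambda P_{s,r},h_r\ra\,dr .
\end{equation}
By (\ref{eqMoments}) it holds almost surely for any random measure $\lambda$ whose mean is the law of $\xi_s$.

\subsection{Proof of Theorem \ref{ThmMain}}
In the first two steps we show that the genealogy determines $\rho$ and the fitness law. The third step gives the converse.

\bigskip\noindent
{\it The first step:} Under $\PP_0$, the probability that $\G_n$ has no merger in $[-t,0]$ is $\exp(-\binom n2\int_{-t}^0\rho(s)^{-1}ds)$. By (\ref{eqEquiv}),
\[
\int_{-t}^0\frac{ds}{\rho(s)}=-\lim_{n\to\infty}\binom n2^{-1}\log\PP(\G_n\text{ has no merger in }[-t,0]).
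\]
So the genealogy determines $\rho$, and hence the numbers $\PP_0(A_m)$. By Theorem \ref{ThmBurst} it determines $\EE e^{\Lambda(\nu)}$ for every design.

\bigskip\noindent
{\it The second step:} Let $z_1,\dots,z_r$ be points of a forest $F$, with times $s_i\in(-T,0)$ and types $U_i$. Let $a_i\ge0$ with $\sum_ia_i\le1$. We show that the genealogy determines
\begin{equation}\label{eqLaplace}
\EE\exp\Big(\sum_{i=1}^ra_i\,\rho(s_i)\,Y(z_i)\Big).
\end{equation}
This Laplace transform is finite everywhere by (\ref{eqMoments}). Its values on a set with interior points therefore determine the law of $(Y(z_1),\dots,Y(z_r))$.

Consider the path of probability measures
\[
\lambda_t:=\bar\mu_t+\sum_{i:\,s_i\le t}a_i\big(P_{s_i,t}(U_i,\cdot)-\bar\mu_t\big).
\]
It follows the mutation flow except for jumps at the times $s_i$. By (\ref{eqDynkin}), $\Lambda_1(\lambda)$ is the sum of the jumps of $\la\lambda_t,g_t\ra$, that is,
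\begin{equation}\label{eqJumps}
\Lambda_1(\lambda)=\sum_ia_i\,\rho(s_i)\,Y(z_i).
\end{equation}
We now construct paths of designs on which $\Lambda_1$ is close to (\ref{eqJumps}) and $\Lambda_2$ is close to zero. They switch rapidly between populations that are nearly monomorphic.

Let $\delta=T/(J+1)$ and $t_j=-T+j\delta$, with $J$ so large that $t_J>\max_is_i$. An {\it auxiliary line for $t_j$} is a new unbranched line chosen at random. For each $i$ with $s_i\le t_j$ it leaves $F$ at $z_i$ with probability $a_i$, and with the remaining probability it has a root of its own. Add to $F$ one auxiliary line for each $t_j$ with $1\le j<J$, and $J$ auxiliary lines for $t_J$, all independently. Let $a^j$ be the uniform distribution on the auxiliary lines for $t_j$.

This is a random design, and we call its path $\nu^J$. Averaging the result of the first step over the finitely many outcomes, we see that the genealogy determines $\EE e^{\Lambda(\nu^J)}$.

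Let $\mathcal H=\sigma(\mu_{-T},U_1,\dots,U_r)$. Given $\mathcal H$, the types on the auxiliary lines are independent, and the type at time $t_j$ on a line for $t_j$ has law $\lambda_{t_j}$. We treat the terms of $\Lambda(\nu^J)$ separately.
\begin{enumerate}
\item The variable $\la\nu^J_0,g_0\ra$ is an average of $J$ conditionally independent variables with conditional mean $\la\lambda_0,g_0\ra$ and bounded second moments. So it tends to $\la\lambda_0,g_0\ra$ in $L^2$.
\item The variables $H_j=\int_{t_j}^{t_{j+1}}\la\nu_t^J,h_t\ra dt$, $0\le j\le J$, are conditionally independent, and $\EE H_j^2\le C\delta^2$. Except for at most $r$ indices $j$, we have $\EE[H_j\mid\mathcal H]=\int_{t_j}^{t_{j+1}}\la\lambda_t,h_t\ra dt$. So $\sum_jH_j\to\int_{-T}^0\la\lambda_t,h_t\ra dt$ in $L^2$.
\item For $1\le j<J$ and $t\in[t_j,t_{j+1})$ we have $\nu^J_t=P_{t_j,t}(V,\cdot)$ for a single type $V$. Let $X,X'$ be conditionally independent with this law. They differ with probability at most $2B\delta$, so the Cauchy--Schwarz inequality gives
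\[
\EE\Var_{\nu_t^J}(g_t)=\tfrac12\EE(g_t(X)-g_t(X'))^2\le C\delta^{1/2}.
\]
The first and the last interval contribute $O(\delta)$ to $\EE\Lambda_2(\nu^J)$. So $\Lambda_2(\nu^J)\to0$ in $L^1$.
\end{enumerate}
Hence $\Lambda(\nu^J)-\Lambda_1(\lambda)\to0$ in $L^1$. The paths $\nu^J$ are balanced, so $\EE e^{\Lambda(\nu^J)}$ tends to (\ref{eqLaplace}). This proves that a) implies b).

\bigskip\noindent
{\it The third step:} It suffices to show that $\rho$ and the fitness law determine the joint law, under $\PP_0$, of the arrows and $\Lambda(\mu)$.

For $-T<s<t<0$, attach to each individual alive at time $s$ an extra line on which its type continues by an independent mutation chain. The average of $f_t$ over the first $k$ extra lines tends to $\la\mu_sP_{s,t},f_t\ra$ as $k\to\infty$. Thus
\[
\Delta(s,t):=\la\mu_t-\mu_sP_{s,t},g_t\ra
\]
is $\rho(t)$ times a limit of differences of averages of relative fitnesses at time $t$. Likewise, $\Var_{\mu_t}(f_t)$ is a limit of empirical variances of relative fitnesses.

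Given the arrows, any finite collection of the lines involved, prolonged to time $0$ if necessary, is a forest with a neutral typing. The law of the arrows depends only on $\rho$. So $\rho$ and the fitness law determine the joint law of the arrows and of any countable family of the variables $\Delta(s,t)$ and $\Var_{\mu_t}(f_t)$.

It remains to express $\Lambda(\mu)$ through these variables. The integral $\Lambda_2(\mu)$ is a limit of averages of $\frac T2\rho(t)\Var_{\mu_t}(f_t)$ over independent uniform times $t$. For $\Lambda_1(\mu)=M_0$, formula (\ref{eqDynkin}) gives
\[
\Delta(s,t)=M_t-M_s+\int_s^t\la\mu_r-\mu_sP_{s,r},h_r\ra\,dr .
\]
Two individuals alive at time $r$ merge during $[s,r]$ with probability at most $C(r-s)$. Otherwise their types are independent with law $\mu_sP_{s,r}$, given $\mu_s$. Hence $\EE\la\mu_r-\mu_sP_{s,r},h_r\ra^2\le C(r-s)$. For partitions of $[-T,0]$ with mesh tending to zero, the sum of $\Delta$ over the inner intervals therefore converges to $M_0$ in $L^2$. \hfill$\blacksquare$

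\subsection{Proofs of the applications}
A neutral model has $Y\equiv0$, and $\EE Y(z)^2=\EE\Var_{\bar\mu_t}(f_t)$ for a point $z$ at time $t$. So Corollary \ref{CorNeutral} follows from Theorem \ref{ThmMain}.

In the infinite-sites model, the increment of $Y$ along one line from time $s$ to time $t$ has the characteristic function
\[
\theta\mapsto\exp\Big((t-s)\int(e^{i\theta a}-1-i\theta a)\,\eta(da)\Big).
\]
Uniqueness in the L\'evy--Khintchine formula gives Corollary \ref{CorDFE}.

Proposition \ref{PropLarge} is Theorem \ref{ThmBurst} for the design with $J=0$ and empty skeleton. In this case $A_m=D_m$ and $\nu=\bar\mu$, and $\Lambda_1(\bar\mu)=0$ by (\ref{eqDynkin}). \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{ThmFinite}}
Isomorphic models clearly have the same genealogy. For the converse, normalize $\min f=\min f'=0$. By Theorem \ref{ThmMain}, $\rho=\rho'$ and the fitness laws agree.

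By irreducibility, $\bar\mu_t$ charges every type for $t>-T$. Add $k$ unbranched trees to a given forest. The smallest relative fitness on them at time $t$ is equal to $-\la\bar\mu_t,f\ra$ for all large $k$, almost surely. Subtracting it from $Y$, we find that the {\it absolute} fitnesses at finitely many points of a forest have the same joint law in both models.

On the disjoint union $K\sqcup K'$ consider the functions built from $1$ and $f\oplus f'$ by taking products and applying the operators $e^{sQ}\oplus e^{sQ'}$, $s\ge0$. Let $\mathcal A$ be their linear span, and let $t_*=-T/2$.

Let $\phi\oplus\phi'$ be such a function, with all its time parameters small. Then $\phi(u)$ is the expectation of a product of fitness values on a finite tree that starts with type $u$ at time $t_*$ and ends before time $0$. The same tree gives $\phi'$. Using one root for each of $k$ such functions, we obtain
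\begin{equation}\label{eqAlg}
\EE\prod_{l=1}^k\la\bar\mu_{t_*},\phi_l\ra=\EE'\prod_{l=1}^k\la\bar\mu'_{t_*},\phi'_l\ra .
\end{equation}
Both sides are analytic in the time parameters and multilinear. So (\ref{eqAlg}) holds for all $\phi_l\oplus\phi_l'\in\mathcal A$.

The space $\mathcal A$ is an algebra with unit on a finite set. It therefore consists of the functions that are constant on the blocks of a partition. Apply (\ref{eqAlg}) with $k=1$ to the indicator of a block. Since $\bar\mu_{t_*}$ and $\bar\mu'_{t_*}$ charge every type, each block meets both $K$ and $K'$.

The restriction of $\mathcal A$ to $K$ is a $Q$-invariant algebra containing $1$ and $f$. It is all of $\mathbb R^K$ because $\M$ is reduced, and the same holds for $K'$. So each block consists of one point of $K$ and one point of $K'$, and we use this bijection to identify the two sets.

Now $\mathcal A=\{\phi\oplus\phi:\phi\in\mathbb R^K\}$. It contains $f\oplus f'$ and is invariant under $Q\oplus Q'$, so $f=f'$ and $Q=Q'$. By (\ref{eqAlg}), $\bar\mu_{t_*}$ has the same law in both models. Since $e^{TQ/2}$ is invertible, $\Pi=\Pi'$. \hfill$\blacksquare$

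\subsection{Proof of Theorem \ref{ThmShape}}
{\it The first step:} Let $p_1,\dots,p_r>0$ with $\sum_ip_i<1$. We show that the ranked shapes determine
\begin{equation}\label{eqShape}
\EE\exp\Big(\sum_{i=1}^rp_i\big(f(U_i)-\la\mu,f\ra\big)\Big),
\end{equation}
where $\mu$ has law $\Pi$ and the $U_i$ are conditionally independent with law $\mu$.

Choose $0<c_0<\dots<c_r=1$ with $(1-c_{i-1})^2-(1-c_i)^2=p_i$, and put $k_i=\lfloor c_in\rfloor$. Number the lines of $\G_n$ by their levels. Let $E_n$ be the event that, going backwards, line $k$ merges with line $i$ whenever there are $k$ lines and $k_{i-1}<k\le k_i$. This event depends only on the ranked shape.

Under $\PP_0(\cdot\mid E_n)$ the times $\tau_k$ spent with $k$ lines are independent and exponential with rates $\binom k2$. Put $\sigma=\sum_{k_0<k\le n}\tau_k$. Then $\EE e^{c\sigma}\to1$ for every $c$.

Given $E_n$ and $\sigma$, the arrows before time $-\sigma$ are unconditioned. The part of the Girsanov density that belongs to the time before $-\sigma$ thus puts the population at time $-\sigma$ into equilibrium. Consequently,
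\begin{equation}\label{eqRatio}
\frac{\PP(E_n)}{\PP_0(E_n)}=\EE\exp\big(\la\mu_0-\mu_{-\sigma},f\ra+O(\sigma)\big).
\end{equation}
On the right, the neutral lookdown process is started at time $-\sigma$ with $\mu_{-\sigma}$ of law $\Pi$ and is conditioned on $E_n$. The term $O(\sigma)$ is bounded by $C\sigma$.

Trace back an individual on a level above $n$ at time $0$. By $(\ast)$, it joins $\G_n$ with cumulative hazard $k\tau_k$ while there are $k$ lines, and it chooses the line uniformly. We have
\[
\sum_{k>yn}k\tau_k\longrightarrow2\log(1/y)
\]
in probability, uniformly in $y\in[c_0,1]$. So the value of $k/n$ at which the individual joins has the limiting density $2y$ on $[c_0,1]$.

When there are about $yn$ lines, the fraction of them descending from level $i\le r$ at time $-\sigma$ tends to $(\min(y,c_i)-c_{i-1})_+/y$. The individual therefore descends from this level with limiting probability
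\[
\int_{c_0}^12\,(\min(y,c_i)-c_{i-1})_+\,dy=p_i .
\]
For two individuals these events are asymptotically independent. The probability that both descend from the same level above $r$ tends to zero, and so does the probability of a mutation on their lines.

Let $U_i$ be the type on level $i$ at time $-\sigma$. The second moment computation in the proof of Theorem \ref{ThmBurst} now gives
\[
\la\mu_0,f\ra-\sum_ip_if(U_i)-\Big(1-\sum_ip_i\Big)\la\mu_{-\sigma},f\ra\longrightarrow0\quad\text{in }L^2 .
\]
Hence (\ref{eqRatio}) converges to (\ref{eqShape}).

\bigskip\noindent
{\it The second step:} We show that $f$ and $\Pi$ agree in the two models. First, $\mu$ charges every type almost surely. To see this, put $z=\mu(u)$, apply the generator to $(1-z)^k$ and divide by $k$. Stationarity gives
\[
\EE\Big[\tfrac{k-1}2\,z(1-z)^{k-1}\Big]=\EE\Big[(1-z)^{k-1}\big((\mu Q)(u)+z(f(u)-\la\mu,f\ra)\big)\Big].
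\]
Letting $k\to\infty$, we get $\EE[(\mu Q)(u);\,\mu(u)=0]=0$ by bounded convergence. So almost surely $\mu(u)=0$ implies $\mu(v)=0$ for all $v$ with $Q(v,u)>0$. By irreducibility, $\mu(u)>0$ almost surely.

By the first step, the sequence $(f(U_i)-\la\mu,f\ra)_{i\ge1}$ has the same law in both models. Subtracting its minimum, we see that the same is true of $(f(U_i)-\min f)_{i\ge1}$. As $f$ and $f'$ are injective, we may identify $K$ and $K'$ so that $f-f'$ is constant. By de Finetti's theorem, $\Pi=\Pi'$.

\bigskip\noindent
{\it The third step:} Put $R=Q-Q'$. The two generators differ by the vector field $\mu\mapsto\mu R$, and $\Pi$ is stationary for both. Hence $\int\la\mu R,\nabla\Phi(\mu)\ra\,\Pi(d\mu)=0$ for every polynomial $\Phi$. Applying this to $\mu\mapsto\Phi(\mu e^{sR})$ shows that the linear flow $\mu\mapsto\mu e^{sR}$, $s\in\mathbb R$, preserves all moments of $\Pi$. It therefore preserves $\Pi$ and its support.

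Each $\delta_u$ belongs to this support. Indeed, take $T=1$. The density $e^{\Lambda(\mu)}$ is then bounded below, so $\int\mu(u)^n\,\Pi(d\mu)$ is at least a constant times the $\PP_0$-probability that $\G_n$ has a single root, of type $u$, and carries no mutation. The probability of a single root is bounded below uniformly in $n$, and the expected total length of $\G_n$ is $O(\log n)$. By Jensen's inequality the probability in question is at least $n^{-C}$ for large $n$. So $\mu(u)$ is not bounded away from $1$.

It follows that $\delta_ue^{sR}$ is a probability vector for all $s\in\mathbb R$. Its derivative at $s=0$ shows that $R(u,v)=0$ for $v\ne u$. Thus $Q=Q'$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{ThmMoran}}
The following lemma is the finite counterpart of a burst. It recovers fitness differences from mergers very close to the present.

\begin{Lemma}\label{LemTwin}
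Let $r+D\le N$. Let $\phi$ be a bounded measurable function of the genealogy of the individuals $1,\dots,r$, and let $\Psi$ be a polynomial of degree at most $D$ in the differences $x_i-x_j$, $i,j\le r$. Then $\EE[\phi\,\Psi]$ is determined by the law of the genealogy of $r+D$ individuals.
\end{Lemma}
\begin{proof}
Fix $i_1,\dots,i_D\le r$. Let $A_\delta$ be the event that the genealogy of $1,\dots,r+D$ has exactly $D$ mergers in $[-\delta,0]$, and that the $l$-th of them, counted backwards, joins the lines of $r+l$ and $i_l$. On $A_\delta$, let $\phi_\delta$ be $\phi$ evaluated on the genealogy of the ancestors of $1,\dots,r$ at time $-\delta$. We claim that
\begin{equation}\label{eqTwin}
\lim_{\delta\downarrow0}\frac{D!}{\delta^D}\,\EE[\phi_\delta;A_\delta]=\EE\Big[\phi\prod_{l=1}^D(1+x_{i_l}-x_{r+l})\Big].
\end{equation}

Up to probability $O(\delta^{D+1})$, the event $A_\delta$ requires exactly $D$ meetings and no mutation in $[-\delta,0]$. Going backwards, choose the winner of each of the $D$ meetings. Each of these $2^D$ choices fixes the sites that take part in the meetings, and the corresponding sequence of meetings has probability $\delta^D/D!+O(\delta^{D+1})$.

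The winner of the $l$-th meeting has the type of the ancestor of $i_l$ at time $-\delta$. The loser is at a site that took part in no earlier meeting, so it still has its type from time $-\delta$. The sites of the $r$ ancestors and of the $D$ losers are all distinct. By exchangeability and stationarity, each choice of winners therefore contributes $2^{-D}$ times the right side of (\ref{eqTwin}). This proves the claim.

The left side of (\ref{eqTwin}) depends only on the genealogy, and the same formula holds with any smaller $D$. By inclusion--exclusion, the genealogy determines $\EE[\phi\prod_l(x_{i_l}-x_{r+l})]$ for products of at most $D$ factors. Finally, write the $l$-th factor of a monomial of $\Psi$ as
\[
x_i-x_j=(x_i-x_{r+l})-(x_j-x_{r+l})
\]
and expand the product.
\end{proof}

For example, the right side of (\ref{eqTwin}) with $r=1$, $D=2$ and $\phi=1$ is $1+\frac12\EE(x_1-x_2)^2$. So three individuals already determine the mean variance of fitness.

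\bigskip\noindent
{\it The fitness values:} Let $\mathcal X$ and $\mathcal X'$ be the sets of values of $x_1$ in the two models. In both models $x_1-x_2$ takes values in one common set of at most $2d(d-1)+1$ numbers. Every function on this set is a polynomial of degree at most $2d(d-1)$. By Lemma \ref{LemTwin}, $x_1-x_2$ has the same law in both models. In particular its maximum $\ell=S/N$ is the same.

The indicator of $\{x_4-x_5=\ell\}$ is again a polynomial of degree at most $2d(d-1)$. On this event $x_5=0$, so that $x_i=x_i-x_5$ lies in $\mathcal X\cup\mathcal X'$, a set of at most $2d-2$ numbers. Thus the indicator of
\[
\{x_1=y_1,\ x_2=y_2,\ x_3=y_3,\ x_4=\ell,\ x_5=0\}
\]
is given in both models by the same polynomial in the differences, of degree at most
\[
2d(d-1)+3(2d-3)\le n-5 .
\]
By Lemma \ref{LemTwin} with $r=5$,
\begin{equation}\label{eqMarked}
\EE[\phi;\ x_1=y_1,\ x_2=y_2,\ x_3=y_3,\ x_4=\ell,\ x_5=0]
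\end{equation}
is the same in both models. Taking $\phi=1$ gives $\mathcal X=\mathcal X'$. So the number of types and $S\chi$ agree, and we may identify types with their fitness values.

\bigskip\noindent
{\it The mutation rates:} Let $\phi$ be the indicator that the genealogy of $1,\dots,5$ has exactly two mergers in $[-\delta,0]$, where going backwards $3$ joins $1$ first and $2$ joins them afterwards. Let $\alpha_\delta(w)$ be the value of (\ref{eqMarked}) when the types of $1,2,3$ are $u,u,w$. As in the proof of (\ref{eqTwin}),
\[
\alpha_\delta(u)=\tfrac12\delta^2\kappa+O(\delta^3).
\]
Here $\kappa$ is the expectation of $(1+x_1-x_2)(1+x_1-x_3)$ on the event that site $1$ has type $u$, $x_4=\ell$ and $x_5=0$. It is positive because every configuration has positive probability.

For $w=v\ne u$ a mutation is needed in addition to the two meetings. On this tree a single mutation produces the types $u,u,v$ only if it is a mutation from $u$ to $v$ on the external branch of $3$. It then occurs after both meetings and does not affect their outcome. Hence
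\[
\alpha_\delta(v)=\tfrac16\delta^3\kappa\,Bb(u,v)+O(\delta^4),
\qquad\text{so that}\qquad
Bb(u,v)=\lim_{\delta\downarrow0}\frac{3\,\alpha_\delta(v)}{\delta\,\alpha_\delta(u)} .
\]
The limit is the same in both models. \hfill$\blacksquare$

\end{document}
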